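\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{\bf A Berestycki--Lions theorem for lattice and periodic Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the lattice scalar field equation
$$
 \left\{\begin{array}{ll}-\triangle u=g(u), & x\in\Z^N,\\ u(x)\to0, & |x|\to\infty,\end{array}\right.
$$
where $N\ge2$, $g$ is negative near zero and its primitive is positive somewhere. We find $2^N$ positive solutions, one for each on-site or off-site centre of symmetry. No growth, Ambrosetti--Rabinowitz or Nehari condition is imposed. The only further hypothesis concerns $g$ near a single point, and every piecewise monotone or analytic $g$ satisfies it. The result is false for $N=1$. We prove a parallel theorem for $-\triangle u+V(x)u=f(x,u)$ in $\R^N$ with periodic coefficients of cubic symmetry. Neither problem admits dilations. In their place we use diagonal reflections and a lower bound for the energy of an interface.
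\end{abstract}

\section{Introduction}

This paper is concerned with positive solutions of
\begin{equation}\label{L}
 \left\{\begin{array}{ll}-\triangle u=g(u), & x\in\Z^N,\\ u(x)\to0, & |x|\to\infty,\end{array}\right.
\end{equation}
where $\triangle u(x)=\sum_{|y-x|=1}(u(y)-u(x))$. We write $G(t)=\int_0^tg(s)\,ds$ and assume:
\begin{itemize}
\item[(G0)] $g\in C([0,\infty))$, $g(0)=0$, and $g<0$ on $(0,\eta]$ for some $\eta>0$;
\item[(G1)] $G(\zeta)>0$ for some $\zeta>0$.
\end{itemize}
For $g(t)=f(t)-\omega t$, solutions of \eqref{L} are the solitons of frequency $\omega$ of the discrete nonlinear Schr\"odinger equation. The associated energy is
\begin{equation}\label{Ph}
 \Phi(u)=\frac12\sum_{x\in\Z^N}\sum_{i=1}^N|u(x+e_i)-u(x)|^2-\sum_{x\in\Z^N}G(u(x)).
\end{equation}

In Euclidean space, the existence question was answered by Berestycki and Lions as follows; the planar case is in \cite{BGK}.

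\begin{theorem}[\cite{BL}]\label{TBL}
Let $N\ge3$, and let $g\in C(\R)$ be odd and satisfy {\rm(G1)} and
$$
 -\infty<\liminf_{t\to0^+}\frac{g(t)}t\le\limsup_{t\to0^+}\frac{g(t)}t<0,\qquad
 \limsup_{t\to\infty}\frac{g(t)}{t^{(N+2)/(N-2)}}\le0 .
$$
Then $-\triangle u=g(u)$ has a positive, radially decreasing solution in $H^1(\R^N)$.
\end{theorem}

The proof solves a constrained problem and removes the Lagrange multiplier by a dilation. A lattice has no dilations and no Pohozaev identity, and the theory of \eqref{L} is accordingly more restrictive. One group of results \cite{HX,Pa,PR} assumes that $f$ satisfies the Ambrosetti--Rabinowitz condition, or that $f(t)/t$ is increasing. A second group \cite{HHH,He,We} works under a constraint, so that the frequency cannot be prescribed. A third is perturbative: it covers weak coupling \cite{MA}, and on-site and off-site states near the continuum limit \cite{BP,JW}. For general nonlinearities the monotonicity trick \cite{Je} is available, but it yields only almost every value of a parameter. As far as we know, a counterpart of Theorem \ref{TBL} for a given equation on $\Z^N$ has been missing.

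Put $\theta=\inf\{t>0:G(t)>0\}$, so that $\eta<\theta<\zeta$ and $G(\theta)=0$. We need one local hypothesis.
\begin{itemize}
\item[(G2)] Either $g(\theta)\ne0$, or $g$ is monotone on $[\theta,\theta+\delta_0]$ for some $\delta_0>0$.
\end{itemize}
It holds whenever $g$ is piecewise monotone, or analytic on $(0,\infty)$. Our main result is the following.

\begin{theorem}\label{T1}
Let $N\ge2$, and let $g$ satisfy {\rm(G0)}, {\rm(G1)} and {\rm(G2)}. For every $z\in\{0,\frac12\}^N$, problem \eqref{L} has a positive solution $u_z$ which is symmetric in each hyperplane $x_i=z_i$ and non-increasing in each $|x_i-z_i|$. Both sums in \eqref{Ph} converge absolutely for $u_z$, and no two of these $2^N$ solutions are translates of each other. If $\limsup_{t\to0^+}g(t)/t<0$, they decay exponentially.
\end{theorem}

\begin{corollary}
Let $N\ge2$, let $f$ be analytic on $(0,\infty)$ with $f(t)=o(t)$ as $t\to0^+$, and set $F(t)=\int_0^tf(s)\,ds$. Then $-\triangle u+\omega u=f(u)$ has a positive solution in $\ell^2(\Z^N)$ with any prescribed centre $z\in\{0,\frac12\}^N$, for every frequency
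$$0<\omega<\sup_{t>0}2F(t)/t^2 .$$
\end{corollary}

Theorem \ref{T1} fails for $N=1$, see Proposition \ref{P1}. We do not know whether (G2) can be omitted for $N\ge2$.

Dilations are also lost in the periodic equation
\begin{equation}\label{P}
 \left\{\begin{array}{l}-\triangle u+V(x)u=f(x,u),\qquad x\in\R^N,\\ u\in H^1(\R^N),\end{array}\right.
\end{equation}
whose energy is
$$
 \Phi(u)=\frac12\int_{\R^N}(|\nabla u|^2+Vu^2)\,dx-\int_{\R^N}F(x,u)\,dx,\qquad F(x,t)=\int_0^tf(x,s)\,ds.
$$
The standard theorems for \eqref{P} again impose a global structure on $f$, such as the Ambrosetti--Rabinowitz condition \cite{CZR} or the monotonicity of $f(x,t)/t$ \cite{LWZ,SW}. We dispense with such conditions in media like $V(x)=V_0+A\sum_i\cos2\pi x_i$. The hypotheses are:
\begin{itemize}
\item[(V0)] $V\in C(\R^N)$ and $\lambda_0:=\inf\sigma(-\triangle+V)>0$;
\item[(S)] $V$ and $f(\cdot,t)$ are $1$-periodic and even in each $x_i$, and invariant under permutations of $x_1,\dots,x_N$;
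\item[(F0)] $f,f_t\in C(\R^N\times[0,\infty))$, $f(x,0)=f_t(x,0)=0$, and $t\mapsto f(\cdot,t)$ is real analytic from $(0,\infty)$ to $L^\infty(\R^N)$;
\item[(F1)] $\Phi(v_0)<0$ for some nonnegative $v_0\in C_c^\infty(\R^N)$;
\item[(F2)] one of the following holds:
 \begin{itemize}
 \item[(a)] $f(x,M)\le V(x)M$ for all $x$, with a constant $M\ge\max v_0$;
 \item[(b)] $-Ct\le f(x,t)\le C(t+t^p)$, where $p>1$ and $(N-2)p<N$;
 \item[(c)] $f(x,t)/t^p\to a(x)>0$ uniformly as $t\to\infty$, where $p>1$ and $(N-2)p<N+2$.
 \end{itemize}
\end{itemize}
When the coefficients do not depend on $x$, (F1) is equivalent to (G1).

\begin{theorem}\label{T2}
Let $N\ge2$, and let $V$ and $f$ satisfy {\rm(V0)}, {\rm(S)} and {\rm(F0)--(F2)}. For every $z\in\{0,\frac12\}^N$, problem \eqref{P} has a positive, exponentially decaying solution which is symmetric in each hyperplane $x_i=z_i$. These $2^N$ solutions are distinct modulo $\Z^N$-translations.
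\end{theorem}

The difficulty is that approximate solutions of bounded energy may spread over larger and larger sets. We take solutions on large balls which lie on the boundary of the basin of attraction of zero. Every nonnegative function below such a solution has nonnegative energy. Reflections in diagonal mirrors show that spreading, if it occurs, occurs at a comparable rate in all directions. Spreading to radius $r$ then creates an interface of energy at least $cr^{N-1}$, while the equation shows that the interior gains only $o(r^{N-1})$.

Several ingredients have a history. Threshold solutions go back to Ni, Sacks and Tavantzis \cite{NST}, and their relation to the energy for radial reaction--diffusion equations was studied by Muratov and Zhong \cite{MZ}. The reflection argument is that of moving planes \cite{GNN}. Lemma \ref{L1} is modelled on the inequalities of Messager and Miracle-Sol\'e \cite{MM} for the Ising model; invariant cones and rearrangements on lattices appear in \cite{HHH,He}. Lemma \ref{L42} uses the reduction behind the \L ojasiewicz--Simon inequality \cite{Si}.

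Section 2 contains the part of the argument common to both equations. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4.

\section{Preliminaries}

Fix $N\ge2$ and $z\in\{0,\frac12\}^N$. We treat two settings together. In the first, $X=\Z^N$, $E=\ell^2(\Z^N)$, $g(x,t)=g(t)$, the hypotheses of Theorem \ref{T1} hold, and integrals and gradients mean sums and forward differences. In the second, $X=\R^N$, $E=H^1(\R^N)$, $g(x,t)=f(x,t)-V(x)t$, and the hypotheses of Theorem \ref{T2} hold. With $G(x,t)=\int_0^tg(x,s)\,ds$, we have in both cases
$$\Phi(u)=\int_X\Big(\frac12|\nabla u|^2-G(x,u)\Big).$$
Let $B_r=\{x\in X:|x-z|<r\}$ and $Q=\{x\in X:\max_i|x_i-z_i|\le1\}$. Periodic means $\Z^N$-periodic, so periodic functions on $\Z^N$ are constants.

If $X=\Z^N$, put $\varphi=1$. If $X=\R^N$, let $\varphi$ be the positive periodic solution of $(-\triangle+V)\varphi=\lambda_0\varphi$ with $\max\varphi=1$, and choose $\eta>0$ so that $|f(x,t)|\le\lambda_0t/2$ for $0\le t\le\eta$. In both cases
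\begin{equation}\label{sup}
 -\triangle(\eta\varphi)\ge g(x,\eta\varphi).
\end{equation}
Moreover, $\Phi(v)\ge0$ if $0\le v\le\eta$. Testing with the solution shows that the Dirichlet problem for $-\triangle v=g(x,v)$ on a ball has no nonzero solution with $0\le v\le\eta$.

Let $\mathcal R=\{\pm e_i\}\cup\{\pm e_i\pm e_j:i\ne j\}$. A \emph{mirror} is a hyperplane
$$\{x:x\cdot\alpha=m|\alpha|^2\},\qquad\alpha\in\mathcal R,\quad m\in\tfrac12\Z .$$
The reflection $\sigma$ in a mirror is a signed permutation followed by an integer translation, so it preserves $X$, $\triangle$ and $g$. Denote by $\K$ the set of bounded continuous functions $u:X\to[0,\infty)$ such that, for every such $\sigma$,
$$
 u(x)\ge u(\sigma x)\qquad\text{whenever }|x-z|\le|\sigma x-z| .
$$
Functions in $\K$ are symmetric in every mirror through $z$.

\begin{lemma}\label{L1}
There are constants $\Lambda$ and $C$, depending only on $N$, such that every $u\in\K$ has the following properties.
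\begin{itemize}
\item[\rm(i)] $u(x+\alpha)\le u(x)$ if $\alpha\in\mathcal R$ and $(x-z)\cdot\alpha\ge0$. In particular $\sup_Xu=\max_Qu$.
\item[\rm(ii)] $u(x+k)\le u(x)$ if $k\in\Z^N$ and $|k|\ge\Lambda(1+|x-z|)$.
\item[\rm(iii)] $\int_{B_r}|u(x\pm e_i)-u(x)|\le C\|u\|_\infty r^{N-1}$ for $r\ge1$.
\item[\rm(iv)] The limit $w(x)=\lim_{k\in\Z^N,\,|k|\to\infty}u(x+k)$ exists. It is periodic and even in each variable, and $w\le u$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $t=(x+\alpha)\cdot\alpha/|\alpha|^2$, and choose $m\in\frac12\Z$ with $m\le t<m+\frac12$. Then $z\cdot\alpha/|\alpha|^2\le t-1<m-\frac12$. Reflect $x+\alpha$ in the mirror with parameter $m$, and then in the one with parameter $m-\frac12$. The result is $x$, and each reflection moves the point to the side of $z$. This gives the inequality. The last assertion follows by taking $\alpha=\pm e_i$.

(ii) Move the origin to $z$, and call a step from $\xi$ to $\xi+\alpha$ admissible if $\alpha\in\mathcal R$ and $\xi\cdot\alpha\ge0$. By (i) it suffices to join $x$ to $y=x+k$ by admissible steps. Admissibility is invariant under signed permutations, so we may assume $y_1=\max_i|y_i|$. For $j\ge2$, let $y_j'\in y_j+\Z$ satisfy $|y_j'|<1$ and $y_j'y_j\ge0$. Choose $s=\pm1$ with $sx_2\ge0$. Starting from $\xi=x$, make
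\begin{itemize}
\item steps $se_2$ until $s\xi_2\ge|\xi_1|$;
\item steps $e_1+se_2$ until $\xi_1\ge0$;
\item steps $e_1$ until $\xi_1\ge1+\max_{j\ge2}|\xi_j|$;
\item for each $j\ge2$, steps $e_1\pm e_j$ until $\xi_j=y_j'$.
\end{itemize}
These steps are admissible, and there are at most $C(1+|x|)$ of them. Hence $0\le\xi_1\le y_1$ if $\Lambda$ is large. Steps $\pm e_i$ directed away from the coordinate hyperplanes now lead to $y$.

(iii) By (i), the sequence $j\mapsto u(x+je_i)$ is monotone on each side of the hyperplane $x_i=z_i$. Its total variation is therefore at most $3\|u\|_\infty$. Sum, or integrate, over those sequences that meet $B_r$.

(iv) Applying (ii) at the points of $x+\Z^N$ shows that the limit exists and equals $\inf_ku(x+k)$. Let $\sigma$ change the sign of $x_i$. The points $x+me_i$ and $\sigma x+me_i$ are reflections of each other in the mirror $x_i=m$. Letting the integer $m$ tend to $+\infty$ and to $-\infty$ gives both inequalities between $w(x)$ and $w(\sigma x)$.
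\end{proof}

\begin{lemma}\label{L2}
Let $\kappa>0$ and $h\in\K$. If $-\triangle v+\kappa v=h$ in $B_n$ and $v=0$ outside $B_n$, then $v\in\K$.
\end{lemma}

\begin{proof}
The maximum principle gives $v\ge0$. Fix a mirror, and let $H$ be an open half-space bounded by it with $z\in\overline H$. Put $d=v-v\circ\sigma$ and $D=\{x\in H\cap X:d(x)<0\}$. If $x\in D$, then $\sigma x\in B_n$, and hence $x\in B_n$. Thus
$$(-\triangle+\kappa)d=h-h\circ\sigma\ge0\quad\text{in }D .$$
If $X=\R^N$, then $d=0$ on $\partial D$, so $D$ is empty. If $X=\Z^N$ and $D\neq\emptyset$, let $x$ minimize $d$ on $D$. A neighbour of $x$ either lies in $\overline H$ or equals $\sigma x$, where $d$ is positive. Hence $(-\triangle+\kappa)d(x)<0$, which is impossible.
\end{proof}

For a bounded periodic $v\ge0$ of locally finite energy, let $\overline\Phi(v)$ be its energy in one period. On the lattice, $\overline\Phi(v)=-G(v)$. With $\chi_\rho(x)=\min\{1,(\rho-|x-z|)^+\}$ we have
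\begin{equation}\label{vol}
 \Phi(\chi_\rho v)=\omega_N\rho^N\,\overline\Phi(v)+O(\rho^{N-1})\qquad(\rho\to\infty),
\end{equation}
where $\omega_N$ is the volume of the Euclidean unit ball.

\begin{lemma}\label{L3}
There is a compactly supported $\psi\in\K\cap E$ with $\Phi(\psi)<0$. It satisfies $\psi\le\zeta$ if $X=\Z^N$, and $\psi\le\max v_0$ if $X=\R^N$.
\end{lemma}

\begin{proof}
If $v\ge0$ is continuous and invariant under all mirrors, then $\chi_\rho v\in\K$. By \eqref{vol}, we only need such a $v$ with $\overline\Phi(v)<0$. On the lattice take $v=\zeta$.

In $\R^N$, the images of the simplex $\Sigma=\{0\le x_1\le\dots\le x_N\le\frac12\}$ under the symmetries in (S) form a tiling. After composing $v_0$ with a symmetry, we may assume that its energy in $\Sigma$ is negative. Let $\pi(x)\in\Sigma$ list the numbers ${\rm dist}(x_i,\Z)$ in increasing order. The map $\pi$ is Lipschitz, invariant under all mirrors, and equal to a symmetry on each tile. So $v=v_0\circ\pi$ will do.
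\end{proof}

Fix this $\psi$; note that $\max\psi>\eta$. Put $c_0=\max_{0\le\tau\le1}\Phi(\tau\psi)$, and fix $\rho$ with $Q\cup{\rm supp}\,\psi\subset B_\rho$. From now on $n>4\rho$.

\begin{lemma}\label{L4}
Suppose that $g(\cdot,M)\le0$ for some $M\ge\max\psi$. Then there is $u_n\in\K\cap E$ such that
\begin{gather}
 -\triangle u_n=g(x,u_n)\ \text{ in }B_n,\qquad u_n=0\ \text{ outside }B_n,\label{a1}\\
 \eta\min\varphi\le\max u_n\le M,\qquad\Phi(u_n)\le c_0,\label{a2}\\
 \Phi(v)\ge0\quad\text{for all }v\in E\text{ with }0\le v\le u_n.\label{a3}
\end{gather}
\end{lemma}

\begin{proof}
Assume first that $g$ is Lipschitz in $t\in[0,M]$. Choose $\kappa>0$ so that $g(x,t)+\kappa t$ is non-decreasing there. Let $Y=\{v\in L^\infty(B_n):0\le v\le M\}$ with the uniform distance, all functions being extended by zero. Using Dirichlet conditions, define
$$Tv=(-\triangle+\kappa)^{-1}\big(g(\cdot,v)+\kappa v\big).$$
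By the maximum principle, $T$ maps $Y$ into itself and preserves order. It is compact and continuous on $Y$, and it is continuous from $Y$ to $E$. By Lemma \ref{L2} it preserves $Y\cap\K$.

Put $\|v\|_\kappa^2=\int(|\nabla v|^2+\kappa v^2)$. Since $G(x,t)+\kappa t^2/2$ is convex in $t$, we have for $v\in Y\cap E$
\begin{equation}\label{dec}
 \Phi(Tv)-\Phi(v)\le\tfrac12\|Tv\|_\kappa^2-\tfrac12\|v\|_\kappa^2-(Tv,Tv-v)_\kappa=-\tfrac12\|Tv-v\|_\kappa^2 .
\end{equation}

Let $\B=\{v\in Y:T^jv\to0\text{ uniformly}\}$. With a function, $\B$ contains every smaller element of $Y$, and $v\in\B$ if and only if $Tv\in\B$. By \eqref{sup}, the iterates of $\eta\varphi|_{B_n}$ decrease to a solution not exceeding $\eta$, hence to $0$. So $v\in\B$ if and only if $\|T^jv\|_\infty<\eta\min\varphi$ for some $j$. In particular $\B$ is open in $Y$. By \eqref{dec}, $\Phi\ge0$ on $\B\cap E$, and so $\psi\notin\B$.

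Consequently $\tau\psi\in\partial\B$ for some $\tau\in(0,1]$. The iterates $v_j=T^j(\tau\psi)$ remain in $\partial\B\cap\K$. As $\Phi$ is bounded below on $Y\cap E$, \eqref{dec} gives $\|v_{j+1}-v_j\|_\kappa\to0$. A subsequence therefore converges to a fixed point $u_n\in\partial\B\cap\K$, which satisfies \eqref{a1} and \eqref{a2}.

To prove \eqref{a3}, take $y_j\in\B$ converging uniformly to $u_n$. Then $Ty_j\in\B$ and $Ty_j\to u_n$ in $E$. If $v\in E$ and $0\le v\le u_n$, the functions $\min\{v,Ty_j\}$ belong to $\B\cap E$ and converge to $v$ in $E$. Hence $\Phi(v)\ge0$.

It remains to treat a merely continuous $g$ on the lattice. Approximate it uniformly on $[0,M]$ by piecewise linear interpolants whose nodes include $0$, $\eta$ and $M$. These are nonpositive on $[0,\eta]$, which is all that was used of (G0). Since $B_n$ is finite, a subsequence of the resulting solutions $u_{n,j}$ converges as $j\to\infty$. Properties \eqref{a1} and \eqref{a2} pass to the limit. So does \eqref{a3}, on considering $\min\{v,u_{n,j}\}$.
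\end{proof}

This proof uses neither (G2) nor analyticity. It therefore remains valid if $g$ is multiplied by a Lipschitz function of $t$ which takes values in $[0,1]$ and equals $1$ on $[0,\max\psi]$.

\begin{lemma}\label{L5}
In either setting there are a constant $M$ and functions $u_n\in\K\cap E$ satisfying \eqref{a1}--\eqref{a3} for all $n>4\rho$.
\end{lemma}

\begin{proof}
Lemma \ref{L4} applies directly under (F2)(a), and also on the lattice if $g(M)\le0$ for some $M\ge\zeta$. Otherwise, multiply $g$ by $\min\{1,(M-t)^+\}$ with $M>1+\max\psi$, and apply Lemma \ref{L4}. By \eqref{a3} we cannot have $u_n\ge\psi$, so
\begin{equation}\label{inf}
 \inf_{B_\rho}u_n\le\max\psi .
\end{equation}
If $\max_Qu_n$ is bounded independently of $M$ and $n$, the cut-off is inactive for large $M$ by Lemma \ref{L1}(i), and the lemma follows.

\emph{Case 1: $X=\Z^N$ and $g>0$ on $[\zeta,\infty)$.} Then $g\ge-A$ for some $A>0$. The equation gives $u_n(y)\le2Nu_n(x)+A$ for every neighbour $y$ of a point $x\in B_n$. Starting from \eqref{inf} and iterating along paths of bounded length, we obtain the bound.

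\emph{Case 2: {\rm(F2)(b)} holds.} Then $-\triangle u_n+Cu_n\ge0$ in $B_{4\rho}$. By \eqref{inf} and the weak Harnack inequality \cite[Theorem 8.18]{GT}, $u_n$ is bounded in $L^q(B_{2\rho})$ whenever $q\ge1$ and $(N-2)q<N$. We may take $q>\max\{p,N(p-1)/2\}$. Since $|\triangle u_n|\le C(1+u_n^p)$, finitely many applications of the interior $W^{2,s}$ estimates bound $u_n$ on $Q$.

\emph{Case 3: {\rm(F2)(c)} holds.} By Case 2 we may assume $N\ge3$ and $p\ge N/(N-2)$. Fix $1<p_0<N/(N-2)$. For large $m$, apply Case 2 to $g(x,t)\min\{1,(m/t)^{p-p_0}\}$. It suffices to find an $m$ for which all the resulting solutions are at most $m$.

If there is none, we obtain solutions $u$ with $\mu=\max u=u(x_0)>m\to\infty$ and $x_0\in Q$. Set
$$U(y)=\mu^{-1}u(x_0+\varepsilon y),\qquad\varepsilon^{-2}=\mu^{p_0-1}m^{p-p_0}.$$
Along a subsequence, $(\mu/m)^{p-p_0}\to\beta\in[1,\infty]$, and these functions converge locally to a positive bounded solution of
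$$-\triangle U=a_0\min\{\beta U^p,U^{p_0}\}\quad\text{in }\R^N,\qquad a_0>0 .$$
This contradicts the following Liouville theorem \cite{LZ}: if $N\ge3$, $h$ is positive and locally Lipschitz on $(0,\infty)$, and $t^{-(N+2)/(N-2)}h(t)$ is strictly decreasing, then $-\triangle U=h(U)$ has no positive solution in $\R^N$.
\end{proof}

When $X=\R^N$, interior and boundary gradient estimates give a Lipschitz constant $\ell$ common to all $u_n$. Also $-\triangle u_n\le g(x,u_n)$ weakly in $\R^N$, because $u_n\ge0$ and $g(x,0)=0$.

In both settings a diagonal subsequence, still denoted by $u_n$, converges locally uniformly to a solution $u\in\K$ of $-\triangle u=g(x,u)$ in $X$. It is nonzero by \eqref{a2} and Lemma \ref{L1}(i). It is then positive: use the strong maximum principle in $\R^N$, and on the lattice observe that $u(x)=0$ forces $u=0$ at all neighbours of $x$. Let $w$ be the limit of $u$ at infinity given by Lemma \ref{L1}(iv). It is a periodic solution, so either $w\equiv0$ or $w>0$. Our task is to show that $w\equiv0$.

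\begin{lemma}\label{L6}
{\rm(i)} For every $\delta>0$ there is $R$ such that $u_n\le w+\delta$ in $X\setminus B_R$ for all large $n$.

{\rm(ii)} If $w>0$, then $\overline\Phi(v)\ge0$ for every periodic $v$ with $0\le v\le w$.
\end{lemma}

\begin{proof}
(i) By equicontinuity, $u(\cdot+k)\to w$ uniformly on $X\cap[0,1]^N$. Hence there is $k_0\in\Z^N$ such that $u_n\le w+\delta$ on $X\cap(k_0+[0,1]^N)$ for large $n$. Now apply Lemma \ref{L1}(ii) at the points of this cube.

(ii) Suppose $\overline\Phi(v)<0$. By \eqref{vol}, $\Phi(t\chi_rv)<0$ for some $t\in(0,1)$ and some large $r$. Since $u\ge w>tw$, we have $t\chi_rv\le u_n$ for large $n$. This contradicts \eqref{a3}.
\end{proof}

\section{The lattice case}

Throughout this section $X=\Z^N$. We write $G^\pm=\max\{\pm G,0\}$.

\begin{lemma}\label{L31}
Under {\rm(G0)--(G2)}, the constant $w$ is zero.
\end{lemma}

\begin{proof}
Suppose $w>0$. By Lemma \ref{L6}(ii), $G\le0$ on $[0,w]$, so $w\le\theta$. Put $b=\frac12\min\{w,\eta\}$. Let $x_n$ be a point nearest to $z$ with $u_n(x_n)\le b$, and let $r_n=|x_n-z|$. Then $r_n\to\infty$, because $u\ge w>b$. Lemma \ref{L1}(ii) at $x_n$ gives, for large $n$,
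\begin{equation}\label{round}
 B_{r_n}\subset\{u_n>b\}\subset B_{C_1r_n},\qquad C_1=C_1(N).
\end{equation}

Every lattice line parallel to $e_1$ which meets $B_{r_n}$ contains a point $x$ with $u_n(x)>b\ge u_n(x+e_1)$. Either $u_n(x+e_1)\le b/2$, or $G^-(u_n(x+e_1))\ge G^-(b/2)>0$. Hence
$$\tfrac12|u_n(x+e_1)-u_n(x)|^2+G^-(u_n(x+e_1))\ge\min\{b^2/8,\,G^-(b/2)\}.$$
Adding over these lines, we find $c_1>0$ such that
\begin{equation}\label{surf}
 \Phi(u_n)\ge c_1r_n^{N-1}-\sum_xG^+(u_n(x)).
\end{equation}

Let $\varepsilon>0$. We claim that there is $\delta>0$ with
\begin{equation}\label{Gg}
 G^+(t)\le\varepsilon g(t),\qquad\theta\le t\le\theta+\delta .
\end{equation}
Indeed, $g(\theta)\ge0$ since $G\le0=G(\theta)$ on $[0,\theta]$. If $g(\theta)>0$, the claim follows by continuity. If $g(\theta)=0$, then $g$ is monotone to the right of $\theta$ by (G2). It is non-decreasing there, because $G$ takes positive values arbitrarily near $\theta$. Thus $0\le G(t)\le(t-\theta)g(t)$, and the claim follows again.

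Take $R$ from Lemma \ref{L6}(i) for this $\delta$, and let $S_n=\{u_n>\theta\}\subset B_n$. The function $G^+(u_n)$ vanishes outside $S_n$, and \eqref{Gg} applies to $u_n$ on $S_n\setminus B_R$. Therefore
$$\sum_xG^+(u_n(x))\le C_\varepsilon+\varepsilon\sum_{x\in S_n}g(u_n(x)),$$
with $C_\varepsilon$ independent of $n$. Summing \eqref{a1} over $S_n$, and using \eqref{round} and Lemma \ref{L1}(iii), we get
$$
 \sum_{x\in S_n}g(u_n(x))=\sum_{x\in S_n,\ y\notin S_n,\ |x-y|=1}\big(u_n(x)-u_n(y)\big)\le C_2r_n^{N-1},
$$
where $C_2$ is independent of $\varepsilon$ and $n$. Together with \eqref{a2} and \eqref{surf}, this yields
$$c_0\ge(c_1-\varepsilon C_2)r_n^{N-1}-C_\varepsilon .$$
For $\varepsilon<c_1/C_2$ this is impossible, since $N\ge2$ and $r_n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{L31}, $u_z:=u$ is a positive solution of \eqref{L}. Its symmetry and monotonicity follow from $u\in\K$. By Lemma \ref{L6}(i), the sets $\{u_n>\theta\}$ stay in a fixed ball, so $\sum_xG^+(u_n(x))$ is bounded. The bound $\Phi(u_n)\le c_0$ and Fatou's lemma then show that both sums in \eqref{Ph} converge absolutely for $u$.

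If $u_z$ were a translate of $u_{z'}$ with $z_i\ne z_i'$, it would be symmetric in two distinct parallel hyperplanes. It would then be periodic in $x_i$, contrary to its decay.

Finally, suppose that $g(t)\le-mt$ near $0$ for some $m>0$. Choose $\gamma>0$ with $2N(\cosh\gamma-1)\le m$. Then $e^{-\gamma\sum_i|x_i|}$ is a supersolution of $-\triangle+m$, and the maximum principle outside a large ball gives $u\le Ce^{-\gamma\sum_i|x_i|}$.
\end{proof}

\begin{proposition}\label{P1}
For $N=1$ there is a Lipschitz function $g$ satisfying {\rm(G0)--(G2)} and $g'(0)<0$ for which \eqref{L} has no positive solution.
\end{proposition}

\begin{proof}
Let $h(t)=2t/(1+t)$, an increasing homeomorphism of $[0,1]$. Define $g(t)=t-1$ for $t\ge1$, and
$$g(t)=2t-h(t)-h^{-1}(t)=\frac{t(1-t)(2t-1)}{(1+t)(2-t)},\qquad0\le t\le1 .$$
On $[0,1]$ this function is odd about $\frac12$. So $\theta=1$, (G0)--(G2) hold, and $g'(0)=-\frac12$.

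Let $u$ be a positive solution of \eqref{L}. Choose $t_0\in(0,1)$ such that $g$ is strictly decreasing on $[0,t_0]$, and $m$ such that $u(j)\le t_0$ for $j\le m$. The orbit $v(j)=h^{j-m}(u(m))$ solves $-\triangle v=g(v)$ and increases from $0$ to $1$. The difference $u-v$ vanishes at $m$ and at $-\infty$, so it vanishes for all $j\le m$ by the maximum principle. The recurrence then gives $u\equiv v$. Hence $u(j)\to1$ as $j\to+\infty$, a contradiction.
\end{proof}

\section{The periodic case}

Now $X=\R^N$. We assume that $w>0$ and work towards a contradiction.

The mirrors $x_i\in\frac12\Z$ divide $\R^N$ into closed cubes of side $\frac12$, which we call \emph{cells}. For a cell $K$, let $K^*$ be the concentric open cube of side $3$, and put
$$\Phi_K(v)=\int_K\Big(\frac12|\nabla v|^2-G(x,v)\Big)dx .$$
Any two cells are related by an isometry preserving $g$ and $w$, so the constants below do not depend on $K$. A function on $K$ extends by reflections to a periodic function which is even in each variable. Under this extension, solutions of the Neumann problem correspond to even periodic solutions, such as $w$. Lemma \ref{L6}(ii) gives
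\begin{equation}\label{pos}
 \Phi_K(v)\ge0\qquad\text{for }v\in H^1(K),\ 0\le v\le w .
\end{equation}

\begin{lemma}\label{L41}
There are $b,\gamma>0$ with $w>2b$ and the following property. If $v$ is $\ell$-Lipschitz on $K$, $0\le v\le w$, and $v$ takes the value $b$, then $\Phi_K(v)\ge\gamma$.
\end{lemma}

\begin{proof}
Let $v\le M$ be a positive periodic solution. Testing with $\varphi$ over a period gives $\lambda_0\int v\varphi=\int f(x,v)\varphi$, so $\max v>\eta$. By Harnack's inequality there is $b>0$ such that $\min v>2b$ for all such $v$, including $w$.

If no $\gamma$ exists, compactness and lower semicontinuity give a Lipschitz function $v$ with $0\le v\le w$ and $\Phi_K(v)\le0$ which takes the value $b$. Define $T$ as in Lemma \ref{L4}, but on $K$ with Neumann conditions. Then $0\le Tv\le Tw=w$, and \eqref{dec} holds for $\Phi_K$. By \eqref{pos}, $Tv=v$. Thus $v$ extends to a nonzero, hence positive, periodic solution. This contradicts the choice of $b$.
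\end{proof}

The next lemma takes the place of \eqref{Gg}.

\begin{lemma}\label{L42}
For every $\varepsilon>0$ there is $\delta_1\in(0,b)$ with the following property. If $-\triangle v=g(x,v)$ in a neighbourhood of $K$ and $|v-w|\le\delta_1$ there, then
$$\Phi_K(v)\ge-\varepsilon\|\partial_\nu v\|_{L^\infty(\partial K)} .$$
\end{lemma}

\begin{proof}
Since $w$ is a critical point of $\Phi_K$, we have $\Phi_K(v)\ge\Phi_K(w)-C\delta_1^2$. This settles the case $\Phi_K(w)>0$. By \eqref{pos} we may thus assume $\Phi_K(w)=0$.

Let $e>0$ be the first Neumann eigenfunction of $L=-\triangle-g_t(x,w)$ on $K$, with $\int_Ke^2=1$. As $\Phi_K(w-se)\ge0$ for small $s>0$, the first eigenvalue is nonnegative. It is simple, so the second one is positive. Hence there is $c>0$ such that
\begin{equation}\label{coer}
 \int_K(|\nabla h|^2-qh^2)\ge c\|h\|_{H^1(K)}^2\qquad\text{if }\int_Khe=0,
\end{equation}
for every $q$ sufficiently close to $g_t(\cdot,w)$ in $L^\infty(K)$.

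With Neumann conditions, consider the map
$$(W,\lambda)\mapsto\Big(W-(1-\triangle)^{-1}\big(g(\cdot,W)+W+\lambda e\big),\ \int_K(W-w)e\Big)$$
on $C(K)\times\R$. By (F0) it is analytic near $(w,0)$. Its derivative there is a compact perturbation of the identity. It is also injective, since $Lh=\lambda e$ and $\int_Khe=0$ imply $h=0$ by \eqref{coer}, and then $\lambda=0$. The inverse function theorem gives an analytic curve $s\mapsto(W_s,\lambda(s))$ through $(w,0)$ with
$$-\triangle W_s=g(x,W_s)+\lambda(s)e,\qquad\partial_\nu W_s=0,\qquad\int_K(W_s-w)e=s .$$
Then $\frac d{ds}\Phi_K(W_s)=\lambda(s)$. Being analytic, $\lambda$ is monotone on each side of $0$ near $0$. Therefore
\begin{equation}\label{loj}
 |\Phi_K(W_s)|\le|s|\,|\lambda(s)|\qquad\text{for small }|s| .
\end{equation}

Given $v$, put $s=\int_K(v-w)e$, $h=v-W_s$ and $\beta=\|\partial_\nu v\|_{L^\infty(\partial K)}$. Then $|s|\le\delta_1$ and $\int_Khe=0$. For small $\delta_1$, Taylor's formula and \eqref{coer} give $\Phi_K(v)\ge\Phi_K(W_s)$. Subtracting the equations for $v$ and $W_s$, we obtain
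$$\int_K(\nabla h\cdot\nabla\xi-qh\xi)=\int_{\partial K}\xi\,\partial_\nu v-\lambda(s)\int_Ke\xi,\qquad\xi\in H^1(K),$$
where $q=\int_0^1g_t(\cdot,W_s+\tau h)\,d\tau$. The choice $\xi=h$ yields $\|h\|_{H^1(K)}\le C\beta$. The choice $\xi=e$ then yields $|\lambda(s)|\le C\beta$. By \eqref{loj}, $\Phi_K(v)\ge-C\delta_1\beta$.
\end{proof}

\begin{lemma}\label{L43}
For every $\delta_1\in(0,b)$ there is $\delta>0$ with the following property. If $u_n\le w+\delta$ in $K^*$ and $u_n>w$ at some point of $K$, then $|u_n-w|\le\delta_1$ in $K^*$, $K^*\subset B_n$, and
\begin{equation}\label{flux}
 \|\partial_\nu u_n\|_{L^\infty(\partial K)}\le C\sum_{i,\pm}\int_{K^*}|u_n(x\pm e_i)-u_n(x)|\,dx ,
\end{equation}
where $C$ is independent of $\delta_1$, $n$ and $K$.
\end{lemma}

\begin{proof}
Suppose that the first assertion fails along a sequence $\delta\to0$. Move the cells to a fixed one and pass to a uniform limit. We obtain a Lipschitz subsolution $v\le w$ in $K^*$ which touches $w$ in $K$ but is not identically $w$. This contradicts the strong maximum principle. The first assertion gives $u_n>b$ in $K^*$, and so $K^*\subset B_n$.

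Consider a face of $K$ lying in the mirror $x_i=m$, with reflection $\sigma$. Let $U\subset K^*$ be the set of points whose distance from this face in the maximum norm is less than $\frac12$. In $U$ the function $d=u_n-u_n\circ\sigma$ solves an equation $-\triangle d=qd$ with $|q|\le C$. Interior estimates give, on the face,
$$2|\partial_\nu u_n|=|\partial_id|\le C\|d\|_{L^1(U)} .$$

Assume $m\ge z_i$; the other case is symmetric. If $x\in U$ and $x_i<m$, then $x+e_i$ is the reflection of $\sigma x$ in the mirror $x_i=m+\frac12$. Since $u_n\in\K$,
$$u_n(x)\ge u_n(\sigma x)\ge u_n(x+e_i).$$
Thus $0\le d(x)\le u_n(x)-u_n(x+e_i)$ on one half of $U$. As $d$ is odd under $\sigma$, \eqref{flux} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We continue to assume $w>0$. Let $x_n$ be a point nearest to $z$ with $u_n(x_n)\le b$, and let $r_n=|x_n-z|$. Since $u\ge w>2b$, we have $r_n\to\infty$.

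Fix $\varepsilon>0$. Choose in turn $\delta_1$ by Lemma \ref{L42}, $\delta$ by Lemma \ref{L43}, and $R$ by Lemma \ref{L6}(i). For large $n$, divide the cells into three classes.

\emph{Class 1: $K^*$ meets $B_R$.} The number of these cells does not depend on $n$, so their total energy is at least $-C_\varepsilon$. On each of them $u_n>b$ for large $n$.

\emph{Class 2: $K^*$ does not meet $B_R$, and $u_n>w$ somewhere in $K$.} By Lemma \ref{L43}, $u_n>b$ in $K^*$. This cube contains a point $x_n+k$ with $k\in\Z^N$, and Lemma \ref{L1}(ii) forces $|k|<\Lambda(1+r_n)$. Hence all these cubes lie in $B_{C_1r_n}$, with $C_1=C_1(N)$, and they have bounded overlap. By Lemma \ref{L42}, \eqref{flux} and Lemma \ref{L1}(iii), their total energy is at least $-\varepsilon C_2r_n^{N-1}$, where $C_2$ is independent of $\varepsilon$ and $n$.

\emph{Class 3: all other cells.} On these $u_n\le w$, so $\Phi_K(u_n)\ge0$ by \eqref{pos}. Every cell on which $u_n$ takes the value $b$ belongs to this class, and has energy at least $\gamma$ by Lemma \ref{L41}. Each line parallel to $e_1$ which meets $B_{r_n}$ passes through such a cell. So the total energy of this class is at least $c_1r_n^{N-1}$, with $c_1>0$ independent of $\varepsilon$ and $n$.

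Adding the three estimates and using \eqref{a2}, we arrive at
$$c_0\ge\Phi(u_n)\ge(c_1-\varepsilon C_2)r_n^{N-1}-C_\varepsilon .$$
This is false for $\varepsilon<c_1/C_2$ and large $n$. Therefore $w\equiv0$, and $u(x)\to0$ as $|x|\to\infty$.

Outside a large ball, $v=u/\varphi$ satisfies
$$-\triangle v-2\varphi^{-1}\nabla\varphi\cdot\nabla v+\tfrac12\lambda_0v\le0 .$$
Comparison with $Ce^{-\alpha|x|}$, for small $\alpha>0$, shows that $u$ decays exponentially. By interior estimates so does $\nabla u$, and thus $u\in H^1(\R^N)$. The symmetry of $u$ follows from $u\in\K$. Solutions with different centres $z$ are not integer translates of each other, by the argument given for Theorem \ref{T1}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BP} D. Bambusi, T. Penati, Continuous approximation of breathers in one- and two-dimensional DNLS lattices, Nonlinearity 23 (2010), 143--157.
\bibitem{BGK} H. Berestycki, T. Gallou\"et, O. Kavian, \'Equations de champs scalaires euclidiens non lin\'eaires dans le plan, C. R. Acad. Sci. Paris S\'er. I 297 (1983), 307--310.
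\bibitem{BL} H. Berestycki, P.-L. Lions, Nonlinear scalar field equations I. Existence of a ground state, Arch. Rational Mech. Anal. 82 (1983), 313--345.
\bibitem{CZR} V. Coti Zelati, P. H. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\R^n$, Comm. Pure Appl. Math. 45 (1992), 1217--1269.
\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle, Comm. Math. Phys. 68 (1979), 209--243.
\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.
\bibitem{HHH} H. Hajaiej, F. Han, B. Hua, Discrete Schwarz rearrangement in lattice graphs, preprint, 2022.
\bibitem{He} M. Herrmann, Homoclinic standing waves in focusing DNLS equations, Discrete Contin. Dyn. Syst. 31 (2011), 737--752.
\bibitem{HX} B. Hua, W. Xu, Existence of ground state solutions to some nonlinear Schr\"odinger equations on lattice graphs, Calc. Var. Partial Differential Equations 62 (2023), 127.
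\bibitem{Je} L. Jeanjean, On the existence of bounded Palais--Smale sequences and application to a Landesman--Lazer-type problem set on $\R^N$, Proc. Roy. Soc. Edinburgh Sect. A 129 (1999), 787--809.
\bibitem{JW} M. Jenkinson, M. I. Weinstein, Onsite and offsite bound states of the discrete nonlinear Schr\"odinger equation and the Peierls--Nabarro barrier, Nonlinearity 29 (2016), 27--86.
\bibitem{LWZ} Y. Q. Li, Z.-Q. Wang, J. Zeng, Ground states of nonlinear Schr\"odinger equations with potentials, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 23 (2006), 829--837.
\bibitem{LZ} Y. Y. Li, L. Zhang, Liouville-type theorems and Harnack-type inequalities for semilinear elliptic equations, J. Anal. Math. 90 (2003), 27--87.
\bibitem{MA} R. S. MacKay, S. Aubry, Proof of existence of breathers for time-reversible or Hamiltonian networks of weakly coupled oscillators, Nonlinearity 7 (1994), 1623--1643.
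\bibitem{MM} A. Messager, S. Miracle-Sol\'e, Correlation functions and boundary conditions in the Ising ferromagnet, J. Stat. Phys. 17 (1977), 245--262.
\bibitem{MZ} C. B. Muratov, X. Zhong, Threshold phenomena for symmetric-decreasing radial solutions of reaction-diffusion equations, Discrete Contin. Dyn. Syst. 37 (2017), 915--944.
\bibitem{NST} W.-M. Ni, P. E. Sacks, J. Tavantzis, On the asymptotic behavior of solutions of certain quasilinear parabolic equations, J. Differential Equations 54 (1984), 97--120.
\bibitem{Pa} A. Pankov, Gap solitons in periodic discrete nonlinear Schr\"odinger equations, Nonlinearity 19 (2006), 27--40.
\bibitem{PR} A. Pankov, V. Rothos, Periodic and decaying solutions in discrete nonlinear Schr\"odinger with saturable nonlinearity, Proc. R. Soc. A 464 (2008), 3219--3236.
\bibitem{Si} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications to geometric problems, Ann. of Math. 118 (1983), 525--571.
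\bibitem{SW} A. Szulkin, T. Weth, Ground state solutions for some indefinite variational problems, J. Funct. Anal. 257 (2009), 3802--3822.
\bibitem{We} M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, Nonlinearity 12 (1999), 673--691.
\end{thebibliography}
\end{document}
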